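\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sp{{\mathbb S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pz}{\mathcal{P}_2}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\lip}{\mathrm{lip}_a}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Gradient flows without continuity]{Gradient Flows for Lower Semicontinuous Semiconvex Functions on Metric Measure Spaces -- Existence and Non-Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lower semicontinuous $\kappa$-convex function on an RCD$(K,N)$-space with $N<\infty$ has a unique EVI$_\kappa$-gradient flow. This removes the continuity assumption from a theorem of Sturm. On RCD$(K,\infty)$-spaces, locally compact or not, the same holds for every such function whose values are detected by the reference measure. The latter hypothesis cannot be dropped: we construct a geodesic RCD$(K,\infty)$-space and a lower semicontinuous function on it which is convex along every geodesic but has no EVI-gradient flow.
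\end{abstract}

\maketitle

In what follows, $(X,d)$ is a complete separable metric space and $m$ is a Borel measure on $X$ which has full support and is finite on bounded sets. Local compactness is not assumed. Our standing hypothesis is the RCD$(K,\infty)$-condition for some $K\in\R$: the entropy $\Ent(.|m)$ is weakly $K$-convex on the Wasserstein space $(\Pz(X),W_2)$, and the Cheeger energy is quadratic. We use the following consequences \cite{AGS3,AGMR}. The entropy is $K$-convex along every $W_2$-geodesic, it has an EVI$_K$-gradient flow from every $\mu\in\Pz(X)$, and for each $x\in X$ there is a constant $C$ with
\begin{equation}\label{entlow}
\int e^{-Cd^2(.,x)}\,dm<\infty,\qquad \Ent(\mu|m)\ge-C\big(1+W_2^2(\mu,\delta_x)\big).
\end{equation}

We consider a function $V:X\to(-\infty,+\infty]$ which is \emph{lower semicontinuous} and not identically $+\infty$. We write $X_0=\{V<\infty\}$, $X'=\overline{X_0}$ and
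$$|\nabla^-V|(x)=\limsup_{y\to x}\frac{[V(x)-V(y)]_+}{d(x,y)}\qquad(x\in X_0).$$
Geodesics are minimizing and have constant speed.

\begin{definition*}
\begin{itemize}
\item[(i)] $V$ is weakly $\kappa$-convex if any two points of $X_0$ are joined by a geodesic $\gamma$ with
\begin{equation}\label{conv}
V(\gamma_t)\le(1-t)V(\gamma_0)+tV(\gamma_1)-\frac\kappa2t(1-t)d^2(\gamma_0,\gamma_1)\qquad(0\le t\le1).
\end{equation}
It is strongly $\kappa$-convex if, in addition, \eqref{conv} holds for every geodesic with endpoints in $X_0$.
\item[(ii)] An EVI$_\kappa$-gradient flow for $V$ is a continuous curve $(x_t)_{t\ge0}$, locally absolutely continuous on $(0,\infty)$, such that for each $z\in X_0$ and a.e.\ $t>0$
\begin{equation}\label{evi}
\frac d{dt}\frac12d^2(x_t,z)+\frac\kappa2d^2(x_t,z)\le V(z)-V(x_t).
\end{equation}
\item[(iii)] $V$ is $m$-regular if for all $x\in X_0$ and $\eps>0$
$$m\big(\{y\in B_\eps(x):\ V(y)<V(x)+\eps\}\big)>0.$$
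\end{itemize}
\end{definition*}

Every $V$ which is continuous as a map into the extended real line is $m$-regular. So is the function which vanishes on a closed set $A$ and is $+\infty$ elsewhere, provided $A$ is the support of $1_Am$. The factor $\kappa/2$ in \eqref{evi} is the normalization which matches \eqref{conv}.

We will prove the following.

\begin{theorem*}
\begin{itemize}
\item[(a)] Assume that $(X,d,m)$ is an RCD$(K,N)$-space for some $N<\infty$ and that $V$ is weakly $\kappa$-convex. Then exactly one EVI$_\kappa$-gradient flow for $V$ starts in each point of $X'$.
\item[(b)] On an arbitrary RCD$(K,\infty)$-space, the same conclusion holds whenever $V$ is weakly $\kappa$-convex and $m$-regular.
\item[(c)] For each $K\in\R$ there exist a geodesic RCD$(K,\infty)$-space, a lower semicontinuous and strongly $0$-convex function $V$ on it, and a point $o\in X_0$ such that for no $\lambda\in\R$ does an EVI$_\lambda$-gradient flow for $V$ start in $o$. Moreover, $X_0$ is closed, and $V$ is bounded and Lipschitz on $X_0$.
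\end{itemize}
\end{theorem*}

In (a), the set $X'$ may be $m$-negligible and may lie in the singular set of $X$.

We recall two general facts \cite[Theorems 3.3 and 3.5]{MS1}. First, a continuous curve is an EVI$_\kappa$-gradient flow if and only if
\begin{equation}\label{evi-int}
\frac12d^2(x_t,z)-\frac12d^2(x_s,z)+\int_s^t\Big(\frac\kappa2d^2(x_r,z)+V(x_r)\Big)dr\le(t-s)V(z)
\end{equation}
for all $z\in X_0$ and $0\le s<t$. Second, any two such flows satisfy
\begin{equation}\label{contract}
d(x_t,x_t')\le e^{-\kappa t}d(x_0,x_0').
\end{equation}
Hence uniqueness and Lipschitz dependence on the starting point follow from existence.

\begin{corollary*}
Assume that $(X,d,m)$ is an RCD$(K,N)$-space with $N<\infty$, or that $V$ is $m$-regular. If $(X',d)$ is geodesic, the following are equivalent:
\begin{itemize}
\item[(i)] $V$ is weakly $\kappa$-convex;
\item[(ii)] \eqref{conv} holds along every geodesic in $X'$ with endpoints in $X_0$;
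\item[(iii)] an EVI$_\kappa$-gradient flow for $V$ starts in each point of $X'$.
\end{itemize}
\end{corollary*}

Indeed, (i)$\Rightarrow$(iii) is the Theorem, (iii)$\Rightarrow$(ii) is due to Daneri and Savar\'e \cite{DS}, and (ii)$\Rightarrow$(i) is trivial. By part (c), even (ii)$\Rightarrow$(iii) fails on general RCD$(K,\infty)$-spaces.

\begin{remark*}
Sturm \cite{St} obtained the conclusion of (a) and (b) for continuous $V$ on locally compact RCD$(K,\infty)$-spaces. He passes to the limit in the heat flows of the weighted spaces $(X',d,e^{-nV}m)$. Muratori and Savar\'e \cite[Theorem 5.10]{MS2} recently removed local compactness by means of a general stability theory for EVI-flows. They take the RCD-property of the weighted spaces from \cite{St}, and this is a step where continuity of $V$ enters.

Part (b) follows the same scheme, and the discrete estimate in Lemma \ref{limit} is adapted from \cite{MS1,MS2}. The new ingredient is that an RCD$(K,\infty)$-space has quadratic Cheeger energy with respect to \emph{every} measure (Appendix 1). For $N<\infty$ this is due to N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS}, who left the case $N=\infty$ open.

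If $m(X_0)=0$, the weighted measures vanish and the scheme is not available. We prove (a) directly in $X$, without using the Wasserstein space. The idea of blowing up along a curve and applying the splitting theorem is the one used in \cite{NPS}. Tangent cones and first variation formulas also underlie the constructions of gradient flows under sectional curvature bounds, see \cite{Ly,OP}.

The example in (c) lies in an inverse limit of graphs, in the spirit of \cite{La,CK}. We realize it as the metric boundary of an incomplete weighted manifold (Appendix 2). Singular boundaries of a related kind occur in \cite{PW}.

One case remains undecided. The space in (c) is not locally compact, and we do not know whether $m$-regularity can be dropped on locally compact RCD$(K,\infty)$-spaces.
\end{remark*}

\bigskip

After a preparatory lemma, the proof proceeds as follows.
\begin{itemize}
\item If $N<\infty$, every curve of maximal slope for $V$ satisfies \eqref{evi} (Lemma \ref{finite}). This gives (a).
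\item The functionals $\frac1n\Ent(\mu|m)+\int V\,d\mu$ have EVI-flows. For $m$-regular $V$, the flows starting in a Dirac mass converge to a moving Dirac mass (Lemmas \ref{weighted} and \ref{limit}). This gives (b).
\item There is an increasing union of finite graphs whose completion carries a strongly convex function without EVI-flow (Lemmas \ref{lifts}--\ref{noflow}). This completion is a totally convex subset of an RCD$(K,\infty)$-space (Appendix 2). This gives (c).
\end{itemize}

\begin{lemma}\label{prep}
Let $V$ be weakly $\kappa$-convex.
\begin{itemize}
\item[(i)] For each $x\in X_0$ there is a constant $C$ with $V\ge-C(1+d^2(.,x))$.
\item[(ii)] The points $x\in X_0$ with $|\nabla^-V|(x)<\infty$ are dense in $X'$. They satisfy
\begin{equation}\label{slope}
V(y)\ge V(x)-|\nabla^-V|(x)\,d(x,y)+\frac\kappa2d^2(x,y)\qquad(y\in X).
\end{equation}
\item[(iii)] If EVI$_\kappa$-gradient flows start in all points of a dense subset of $X'$, then they start in all points of $X'$.
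\end{itemize}
\end{lemma}

\begin{proof}
Choose $r>0$ with $V\ge V(x)-1$ on $\overline B_r(x)$. For $y\in X_0$ outside this ball, \eqref{conv} with $t=r/d(x,y)$ gives $V(y)\ge V(x)-d(x,y)/r-|\kappa|d^2(x,y)/2$. This proves (i).

Letting $t\to0$ in \eqref{conv} yields \eqref{slope}. For $x\in X_0$ and small $\tau>0$, Ekeland's principle applied to $V+d^2(x,.)/(2\tau)$ provides a point $y_\tau$ of finite slope with $V(y_\tau)+d^2(x,y_\tau)/(2\tau)\le V(x)$. By (i), $y_\tau\to x$ as $\tau\to0$.

For (iii), flows with convergent starting points converge locally uniformly by \eqref{contract}, and \eqref{evi-int} passes to the limit by Fatou's lemma.
\end{proof}

\begin{lemma}\label{finite}
Let $(X,d,m)$ be an RCD$(K,N)$-space with $N<\infty$ and let $V$ be weakly $\kappa$-convex. Then an EVI$_\kappa$-gradient flow for $V$ starts in each $x_0\in X_0$.
\end{lemma}

\begin{proof}
{\bf (i)} Closed balls in $X$ are compact. By \cite[Corollary 2.4.11 and Theorem 2.4.15]{AGS1} there is a curve of maximal slope starting in $x_0$. This is a continuous curve $(x_t)_{t\ge0}$ in $X_0$, locally Lipschitz on $(0,\infty)$, such that for a.e.\ $t$
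$$|\dot x_t|=|\nabla^-V|(x_t),\qquad \frac d{dt}V(x_t)=-|\dot x_t|^2.$$
Fix $z\in X_0$. Almost every $t>0$ satisfies these identities and has the following further properties, where $v=|\dot x_t|$:
\begin{itemize}
\item $d(x_{t+s},x_{t+s'})=v|s-s'|+o(|s|+|s'|)$ as $s,s'\to0$, by \cite{Ki};
\item $s\mapsto d(x_s,z)$ has a derivative $c$ at $t$;
\item $t$ is a Lebesgue point of $s\mapsto|\nabla^-V|(x_s)$.
\end{itemize}
Fix such a $t$ and put $D=d(x_t,z)$. If $D=0$, both sides of \eqref{evi} vanish. If $v=0$, then $c=0$ and \eqref{evi} follows from \eqref{slope}. So let $D,v>0$. We have to show that
$$c\le a:=\frac{V(z)-V(x_t)}D-\frac\kappa2D.$$
By \eqref{conv} there is a unit speed geodesic $\gamma$ from $x_t$ to $z$ with
\begin{equation}\label{upper}
V(\gamma_r)\le V(x_t)+ar+O(r^2).
\end{equation}

{\bf (ii)} Along a suitable sequence $r\to0$, the pointed spaces $(X,d/r,x_t)$ with normalized measures converge to an RCD$(0,N)$-space \cite{GMS}. Passing to a subsequence, the points $\gamma_r$ converge to a point $p$, and the curves $s\mapsto x_{t+rs}$ converge to a line $(\ell_s)_{s\in\R}$ of speed $v$ with $d(\ell_0,p)=1$. By Gigli's splitting theorem \cite{Gi}, the limit space is a Euclidean product of $\R$ with another metric space, and $\ell$ is an $\R$-fibre. Hence for some $\alpha\in\R$
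$$d^2(\ell_s,p)=v^2s^2+2\alpha s+1\qquad(s\in\R).$$
The triangle inequality gives $d(x_{t+rs},z)\le d(x_{t+rs},\gamma_r)+D-r$. Subtracting $D$, dividing by $r$ and passing to the limit, we obtain
$$1+cs\le d(\ell_s,p)\qquad(s\in\R).$$
Equality holds at $s=0$, so the derivatives there agree. Thus $\alpha=c$.

{\bf (iii)} Fix $s<0$. Since $t$ is a Lebesgue point, there are $s_r\to s$ such that the points $y_r=x_{t+rs_r}$ satisfy $|\nabla^-V|(y_r)\to v$. Moreover,
$$V(y_r)=V(x_t)-rv^2s+o(r),\qquad d(y_r,\gamma_r)=r\,d(\ell_s,p)+o(r).$$
Apply \eqref{slope} at $y_r$ with $y=\gamma_r$ and compare with \eqref{upper}. This yields
$$a\ge-v^2s-v\sqrt{v^2s^2+2cs+1}.$$
The right hand side tends to $c$ as $s\to-\infty$.
\end{proof}

Lemmas \ref{prep} and \ref{finite} prove part (a). For part (b), put
$$S_n(\mu)=\frac1n\Ent(\mu|m)+\int V\,d\mu,\qquad\kappa_n=\kappa+\frac Kn.$$

\begin{lemma}\label{weighted}
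Let $V$ be weakly $\kappa$-convex and $m$-regular. Then for each $\mu\in\Pz(X')$ there is an EVI$_{\kappa_n}$-gradient flow $(\Phi^n_t\mu)_{t\ge0}$ for $S_n$ starting in $\mu$.
\end{lemma}

\begin{proof}
By $m$-regularity, $m_n=e^{-nV}m$ has support $X'$. By Lemma \ref{prep}(i), it is finite on bounded sets and satisfies the growth condition in \eqref{entlow}. We have $\Ent(.|m_n)=nS_n$.

Let $S_n(\mu_0),S_n(\mu_1)<\infty$. An optimal coupling of $\mu_0$ and $\mu_1$ is concentrated on $X_0\times X_0$. The geodesics with endpoints in $X_0$ which satisfy \eqref{conv} form a Borel subset of $C([0,1],X)$, since $V$ is lower semicontinuous. The endpoint map sends this set onto $X_0\times X_0$. By the Jankov--von Neumann selection theorem, the coupling lifts to a measure on this set. This gives a $W_2$-geodesic along which $\int V\,d\mu$ is $\kappa$-convex. Since $\Ent(.|m)$ is $K$-convex along every $W_2$-geodesic, $\Ent(.|m_n)$ is weakly $(K+n\kappa)$-convex.

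By Proposition \ref{hilbert} in Appendix 1, the Cheeger energy for $m_n$ is quadratic. Thus $(X',d,m_n)$ is an RCD$(K+n\kappa,\infty)$-space, and $nS_n$ has an EVI$_{K+n\kappa}$-gradient flow from every point of $\Pz(X')$. Slowing it down by the factor $n$ gives $\Phi^n$.
\end{proof}

\begin{lemma}\label{limit}
Let $V$ be weakly $\kappa$-convex and $m$-regular, and let $x_0\in X_0$ have finite slope. Then $\Phi^n_t\delta_{x_0}\to\delta_{x_t}$ for all $t\ge0$, where $(x_t)_{t\ge0}$ is an EVI$_\kappa$-gradient flow for $V$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+|\kappa|+|K|$. Each $\Phi^n_t$ is $e^{\Lambda t}$-Lipschitz by \eqref{contract}.

{\bf (i)} For each $z\in X_0$ there are $\nu_n^z\in\Pz(X')$ with
\begin{equation}\label{recovery}
W_2(\nu_n^z,\delta_z)\to0,\qquad\limsup_{n\to\infty}S_n(\nu_n^z)\le V(z).
\end{equation}
Indeed, take the normalized restriction of $m$ to $B_\eps(z)\cap\{V<V(z)+\eps\}$ and let $\eps=\eps_n$ tend to $0$ sufficiently slowly.

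Let $x\in X_0$ have finite slope $p$. Integrating \eqref{slope} and using \eqref{entlow}, we get
\begin{equation}\label{Snlow}
S_n(\mu)\ge V(x)-pW-\frac\Lambda2W^2-\frac Cn(1+W^2),\qquad W=W_2(\mu,\delta_x).
\end{equation}
Hence the EVI for $\Phi^n$ shows that $f_n(t)=W_2(\Phi^n_t\delta_x,\nu_n^x)$ satisfies
$$\tfrac12(f_n^2)'\le pf_n+\Lambda f_n^2+\eta_n(1+f_n^2)$$
with constants $0<\eta_n\to0$. Gronwall's lemma for $(f_n^2+\eta_n)^{1/2}$ gives, locally uniformly in $t$,
\begin{equation}\label{speed}
W_2(\Phi^n_t\delta_x,\delta_x)\le pte^{\Lambda t}+o(1)\qquad(n\to\infty).
\end{equation}

{\bf (ii)} Keep $x$ and $p$, and let $0<\tau\le1/(2\Lambda)$. By \eqref{slope}, the function $F=V+d^2(x,.)/(2\tau)$ is bounded from below. Ekeland's principle provides $y\in X_0$ with $F(y)\le F+\tau\,d(y,.)$ on $X$. Put $v=d(x,y)/\tau$ and $q=|\nabla^-V|(y)$. Then $q\le v+\tau$.

Testing the inequality for $F$ near $y$ along a geodesic from $y$ to $x$ which satisfies \eqref{conv}, we find
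\begin{equation}\label{gain}
V(x)-V(y)\ge\tau v^2-\frac\Lambda2\tau^2v^2-\tau^2v.
\end{equation}
Together with \eqref{slope}, this implies $(1-\Lambda\tau)v\le p+\tau$. Therefore
\begin{equation}\label{growth}
q\le(1+2\Lambda\tau)p+3\tau.
\end{equation}

Now use the integrated EVI for $\Phi^n_t\delta_x$ on $[0,\tau]$ with observation point $\nu_n^y$. By \eqref{recovery}, \eqref{Snlow} and \eqref{speed},
$$\limsup_{n\to\infty}\frac12W_2^2(\Phi^n_\tau\delta_x,\delta_y)\le\frac12\tau^2v^2+\tau\big(V(y)-V(x)\big)+\frac12\tau^2p^2+C\tau^3.$$
Here and in the next display, $C$ depends only on $\Lambda$ and on an upper bound for $p$. Inserting \eqref{gain} and $q\le v+\tau$, we arrive at
\begin{equation}\label{onestep}
\limsup_{n\to\infty}W_2^2(\Phi^n_\tau\delta_x,\delta_y)\le\tau^2\,(p^2-q^2+C\tau).
\end{equation}

{\bf (iii)} Fix $T>0$ and let $\tau=T/k$ with $k$ large. Starting with $y_0=x_0$, iterate (ii) to obtain points $y_0,\dots,y_k$ with slopes $p_0,\dots,p_k$. By \eqref{growth}, $p_i\le e^{2\Lambda T}(p_0+3T)$, so \eqref{onestep} holds at every step with one constant $C$ independent of $k$. The semigroup property and the Cauchy--Schwarz inequality yield
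\begin{align*}
\limsup_{n\to\infty}W_2(\Phi^n_T\delta_{x_0},\delta_{y_k})&\le e^{\Lambda T}\tau\sum_{i<k}(p_i^2-p_{i+1}^2+C\tau)^{1/2}\\
&\le e^{\Lambda T}\big(T\tau\,(p_0^2+CT)\big)^{1/2}.
\end{align*}
The last expression tends to $0$ as $k\to\infty$. Hence $(\Phi^n_T\delta_{x_0})_n$ is a Cauchy sequence. Its limit is also a limit of Dirac masses, so it has the form $\delta_{x_T}$.

{\bf (iv)} By \eqref{speed} and the Lipschitz bound for $\Phi^n_t$, we have $d(x_t,x_{t+h})\le p_0he^{\Lambda(t+h)}$. Write down the integrated EVI for $\Phi^n_t\delta_{x_0}$ with observation point $\nu^z_n$. On bounded time intervals, $S_n(\Phi^n_r\delta_{x_0})$ is uniformly bounded from below by \eqref{Snlow} and \eqref{speed}. Moreover, $\liminf_nS_n(\Phi^n_r\delta_{x_0})\ge V(x_r)$ by \eqref{entlow}, Lemma \ref{prep}(i) and lower semicontinuity. Fatou's lemma and \eqref{recovery} now give \eqref{evi-int}.
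\end{proof}

Lemmas \ref{prep} and \ref{limit} prove part (b).

\medskip

We turn to part (c). For $j\ge1$ put $\eps_j=2^{-j}$ and consider the diagonal grid
$$\Gamma_j=\{(\xi,h)\in[0,1]^2:\ h+\xi\in2\eps_j\Z\ \text{ or }\ h-\xi\in2\eps_j\Z\}.$$
It is a finite graph, and $\Gamma_j\subset\Gamma_{j+1}$. Its vertices are its points with $\xi\in\eps_j\Z$, and its edges have slope $\pm1$.

Let $T>0$ and let $\sigma:[0,T]\to[0,1]$ be Lipschitz with $|\sigma'|=1$ a.e. A \emph{$j$-lift} of $\sigma$ is a continuous function $h$ on $[0,T]$ with $(\sigma(t),h(t))\in\Gamma_j$ for all $t$. Every lift is $1$-Lipschitz. Consequently,
$$h(t)\ge E_h(t):=\max\{h(0)-t,\ h(T)-(T-t),\ 0\}.$$

\begin{lemma}\label{lifts}
\begin{itemize}
\item[(i)] Assume that $\sigma$ is piecewise linear and changes direction only when its value is in $\eps_j\Z$. If $(\sigma(0),p),(\sigma(T),q)\in\Gamma_j$ and $T\ge|p-q|+4\eps_j$, then there is a $j$-lift from $p$ to $q$.
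\item[(ii)] For arbitrary $\sigma$ there are numbers $\theta_j\to0$ such that for each $j$-lift $h$ there is a $j$-lift $\tilde h\le E_h+\theta_j$ with the same endpoints as $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\eps=\eps_j$. Let $t_0$ be the first time at which $\sigma\in\eps\Z$, let $t_{i+1}$ be the first time after $t_i$ at which $|\sigma-\sigma(t_i)|=\eps$, and let $t_n$ be the last of these times. (In (ii) we may assume that $j$ is large, so that $t_0$ exists.)

Call $p_0,\dots,p_n$ a \emph{walk} if each $(\sigma(t_i),p_i)$ is a vertex of $\Gamma_j$ and $|p_{i+1}-p_i|=\eps$. The values of a lift at the times $t_i$ form a walk. Conversely, every walk comes from a lift on $[t_0,t_n]$, namely
$$p_i+(p_{i+1}-p_i)\,|\sigma(t)-\sigma(t_i)|/\eps\qquad(t_i\le t\le t_{i+1}).$$

{\bf (i)} Here $t_0<\eps$, $T-t_n<\eps$ and $t_{i+1}-t_i=\eps$. Following the edges through the two given points defines the lift on $[0,t_0]$ and on $[t_n,T]$. The resulting values satisfy
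$$|p_n-p_0|\le|p-q|+2\eps\le n\eps,\qquad (p_n-p_0)/\eps\equiv n\pmod 2.$$
So $p_0$ and $p_n$ are joined by a walk.

{\bf (ii)} Put $\theta=T-n\eps\ge0$. The step function which equals $\sigma(t_i)$ from $t_i$ to the next of these times, and $\sigma(t_0)$ before $t_0$, is $\eps$-close to $\sigma$ and has variation $n\eps$. By lower semicontinuity of the variation, $\theta\to0$ as $j\to\infty$. Also note that $i\eps\le t_i\le i\eps+\theta$.

Let $b_i\in\{0,\eps\}$ be the height of the lowest vertex over $\sigma(t_i)$. Then
$$p_i=\max\{h(t_0)-i\eps,\ h(t_n)-(n-i)\eps,\ b_i\}\le h(t_i)$$
is a walk from $h(t_0)$ to $h(t_n)$. Let $\tilde h$ be the associated lift on $[t_0,t_n]$, and let $\tilde h=h$ elsewhere. The bounds for $t_i$ give $\tilde h\le E_h+2\theta+2\eps$.
\end{proof}

For $k\ge1$ let
$$G_k=\{(\xi,h_1,\dots,h_k):\ (\xi,h_j)\in\Gamma_j\text{ for all }j\le k\}.$$
This is a finite graph whose edges lie over the intervals $[i\eps_k,(i+1)\eps_k]$. Let $d_k$ be the length metric on $G_k$ for the length functional
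$$\int w_k\,|d\xi|,\qquad w_k=1+\sum_{j\le k}4^{-j}h_j.$$
We regard $G_k$ as a subset of $G_{k+1}$ by repeating the last coordinate. Deleting the last coordinate is a $1$-Lipschitz retraction $G_{k+1}\to G_k$, and $d_{k+1}\le(1+4^{-k-1})d_k$ on $G_k$.

Let $Z$ be the set of all sequences $(\xi,h_1,h_2,\dots)$ with $(\xi,h_j)\in\Gamma_j$ for all $j$. Equip it with the metric $d=\sup_kd_k$, where $d_k$ is applied to the truncations. Finally, put
$$Y=\big\{x\in Z:\ H(x):=\lim_{j\to\infty}h_j\text{ exists}\big\},\qquad V=e^H\ \text{ on }Y.$$
By repeating the last coordinate indefinitely, each $G_k$ becomes a subset of $Y$.

\begin{lemma}\label{spaceY}
All $(G_k,d_k)$ are connected and have diameter at most $4$. The space $(Y,d)$ is complete and geodesic, and $\bigcup_kG_k$ is dense in it. The function $V:Y\to[1,e]$ is $3$-Lipschitz and convex along every geodesic of $Y$.
\end{lemma}

\begin{proof}
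{\bf (i)} The length of a curve in $Z$ is the supremum of the $d_k$-lengths of its truncations. So it equals $\int w\,|d\xi|$, where $w=\lim w_k\in[1,4/3]$.

The graph $G_1$ is a cross. Any two of its points are joined by a path which turns only at vertices and along which $\xi$ has variation between $2$ and $3$. By Lemma \ref{lifts}(i), all further coordinates can be lifted along this path with arbitrary endpoints. Hence $Z$ and all $G_k$ have diameter at most $4$.

Since the $G_k$ are compact and $d_k\le d_{k+1}$, the space $Z$ is complete. It is geodesic: given $x,y\in Z$, take geodesics between their truncations in each $G_k$. A diagonal Arzel\`a--Ascoli argument yields a $d(x,y)$-Lipschitz curve $[0,1]\to Z$ from $x$ to $y$.

All coordinates are $1$-Lipschitz on $Z$. Therefore $Y$ is closed, $H$ is $1$-Lipschitz and $V$ is $3$-Lipschitz.

{\bf (ii)} Let $x\in Y$ and $\eta_k=\sup_{j>k}|h_j-h_k|$. Starting at the truncation of $x$, run back and forth along one edge of $G_k$, turning only at its ends, and return to the starting point. We can arrange that the variation of $\xi$ lies in $[\eta_k+2\eps_k,\eta_k+4\eps_k]$. By Lemma \ref{lifts}(i), along this loop each coordinate with index $j>k$ can be moved from $h_j$ to $h_k$. Thus $d(x,G_k)\le\frac43(\eta_k+4\eps_k)\to0$.

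{\bf (iii)} Consider a nonconstant geodesic of $Z$ with endpoints $x,y\in Y$. Parametrize it by the variation $t\in[0,T]$ of $\xi$. Its coordinates $h_j$ are then lifts of $\sigma(t)=\xi(t)$. Replacing a single $h_j$ by the lift $\tilde h_j$ from Lemma \ref{lifts}(ii) changes the length by $4^{-j}\int(\tilde h_j-h_j)\,dt$. By minimality,
$$0\le\int_0^T(h_j-E_{h_j})\,dt\le T\theta_j\to0.$$
The integrands are nonnegative and $2$-Lipschitz, so they tend to $0$ uniformly. Hence the geodesic stays in $Y$, and along it
$$H(t)=\max\{H(x)-t,\ H(y)-(T-t),\ 0\}.$$
In particular, $Y$ is geodesic.

With respect to arc length, $V$ has derivative $H'e^H/w$. Here $H'$ takes the values $-1,0,1$ on three consecutive, possibly empty, intervals. Since $|w'/w|\le1/3$, the function $e^H/w$ decreases on the first interval and increases on the third. Thus $H'e^H/w$ is nondecreasing, and $V$ is convex along the geodesic.
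\end{proof}

\begin{lemma}\label{noflow}
For no $\lambda\in\R$ is there an EVI$_\lambda$-gradient flow for $V$ in $Y$ which starts in $o=(\frac12,\frac12,\frac12,\dots)$.
\end{lemma}

\begin{proof}
For small $s>0$ consider the points $a_\pm=(\frac12\pm s,\frac12-s,\frac12-s,\dots)$ and the function $Q=d^2(.,a_+)+d^2(.,a_-)$. We have $w(o)=\frac76$, $d(o,a_\pm)\le\frac76s$ and $V(a_\pm)\le V(o)-s$.

A geodesic from $a_-$ to $a_+$ stays within distance $\frac73s$ of $o$. As $w$ is $\frac13$-Lipschitz, $w\ge\frac76-s$ along it. Hence $d(a_-,a_+)\ge2s(\frac76-s)$, and
\begin{equation}\label{Qlow}
Q\ge\tfrac12d^2(a_-,a_+)\ge Q(o)-5s^3\quad\text{on }Y.
\end{equation}

Assume that $(x_t)$ is an EVI$_\lambda$-gradient flow with $x_0=o$. Taking $z=o$ in \eqref{evi} shows that $d(x_t,o)\le\ell t$, where $\ell=3+2|\lambda|$. For $t\le t_s:=s/(6\ell)$ we therefore have $V(x_t)\ge V(o)-s/2$ and $Q(x_t)\le4s^2$. Adding \eqref{evi} for $z=a_+$ and $z=a_-$ gives, for small $s$,
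$$\frac12\frac d{dt}Q(x_t)\le-s+2|\lambda|s^2\le-\frac s2\qquad\text{for a.e. }t\le t_s.$$
So $Q(x_{t_s})\le Q(o)-s^2/(6\ell)$. For small $s$ this contradicts \eqref{Qlow}.
\end{proof}

By Lemma \ref{spaceY}, Proposition \ref{embed} in Appendix 2 applies to the graphs $G_k$. It embeds $Y$ isometrically into a geodesic RCD$(K,\infty)$-space $X$ in such a way that every geodesic of $X$ with endpoints in $Y$ stays in $Y$. Extend $V$ by $+\infty$ outside of the closed set $Y$. The extension is lower semicontinuous and strongly $0$-convex. Any EVI-gradient flow for it runs in $Y$, so by Lemma \ref{noflow} none starts in $o$. This proves part (c).

\section*{Appendix 1}

The two appendices contain the auxiliary results used above. Neither of them involves the function $V$.

For a Borel measure $\mu$ on $X$ which is finite on bounded sets, let $\E_\mu$ be the Cheeger energy of $(X,d,\mu)$. It is the $L^2(\mu)$-relaxation of $f\mapsto\int|Df|^2d\mu$ on Lipschitz functions, where $|Df|$ denotes the slope. By \cite{AGS2}, it is also the relaxation of $f\mapsto\int(\lip f)^2d\mu$ on Lipschitz functions with bounded support. Here $\lip f(x)=\inf_{r>0}\mathrm{Lip}(f|_{B_r(x)})$, which is upper semicontinuous in $x$.

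\begin{proposition}\label{hilbert}
If $(X,d,m)$ is an RCD$(K,\infty)$-space, then $\E_\mu$ is quadratic for every such measure $\mu$.
\end{proposition}

\begin{proof}
Let $P_tf(x)=\int f\,dp_t(x,.)$ be the heat semigroup of $(X,d,m)$. The probability measures $p_t(x,.)\ll m$ converge weakly to $\delta_x$ as $t\to0$. For Lipschitz $f$ with bounded support, $P_tf$ is Lipschitz and
$$|DP_tf|^2\le e^{-2Kt}P_t(|\nabla f|^2)\quad\text{at every point of }X,$$
see \cite[Section 6]{AGS3} and \cite[Section 3]{AGS4}. Here $|\nabla f|\le\lip f$ is the minimal weak upper gradient with respect to $m$.

Let $f,g$ be Lipschitz with bounded support and put $G=(\lip f)^2+(\lip g)^2$. The parallelogram identity for $|\nabla\,.\,|$ implies
$$|DP_t(f+g)|^2+|DP_t(f-g)|^2\le2e^{-2Kt}P_tG\quad\text{everywhere}.$$
As $G$ is bounded and upper semicontinuous, $\limsup_{t\to0}P_tG\le G$ everywhere.

Choose a Lipschitz function $0\le\chi\le1$ with bounded support which equals $1$ near the supports of $f$ and $g$. By dominated convergence, $\chi P_t(f\pm g)\to f\pm g$ and $|D\chi|\,P_t(f\pm g)\to0$ in $L^2(\mu)$. The Leibniz inequality and Fatou's lemma yield
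$$\E_\mu(f+g)+\E_\mu(f-g)\le2\limsup_{t\to0}\int\chi^2P_tG\,d\mu\le2\int G\,d\mu.$$
By relaxation, $\E_\mu(f+g)+\E_\mu(f-g)\le2\E_\mu(f)+2\E_\mu(g)$ for all $f,g\in L^2(\mu)$. Applying this to $(f+g)/2$ and $(f-g)/2$ gives the reverse inequality.
\end{proof}

\section*{Appendix 2}

Let $G_1\subset G_2\subset\dots$ be finite connected metric graphs with length metrics $d_k$ of diameter at most $D$. Assume that there are $1$-Lipschitz retractions $G_{k+1}\to G_k$ and that $d_{k+1}\le d_k+4^{-k}$ on $G_k$. Let $Y$ be the completion of $\bigcup_kG_k$ with respect to $\lim_kd_k$.

\begin{proposition}\label{embed}
For each $K\in\R$ there is an RCD$(K,\infty)$-space $(X,d,m)$ which contains $Y$ isometrically, such that every geodesic of $X$ with endpoints in $Y$ stays in $Y$. If $Y$ is geodesic, then so is $X$.
\end{proposition}

Taking for all $G_k$ the same tripod, we see in particular that geodesics in RCD$(K,\infty)$-spaces can branch. For $N<\infty$ this is impossible by a theorem of Deng \cite{De}.

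The space $X$ will be the completion of a Riemannian metric on $\R^4$. We use polar coordinates $(\rho,\omega)\in(0,\infty)\times\Sp^3$ and write $B(R)=\{\rho\le R\}$. A smooth metric on $B(R)$ or on $\R^4$ is called \emph{admissible} if it is Euclidean on $B(1)$ and, for $\rho>0$, has the form
$$A(\rho,\omega)^2d\rho^2+g_\rho\qquad\text{with }A>0\text{ and }\partial_\rho g_\rho>0,$$
where the $g_\rho$ are metrics on $\Sp^3$. The radial retraction $\Pi_R$ onto $B(R)$ is then $1$-Lipschitz. So the length metric of $B(R)$ is the restriction of that of any larger admissible ball, and we denote all of them by $d$. A map is called \emph{short} if its Lipschitz constant is less than $1$.

\begin{lemma}\label{realize}
Let $G$ be a finite connected metric graph, $g$ a metric on $\Sp^3$, $f:G\to(\Sp^3,g)$ a short map and $\delta>0$. Then there are a smooth metric $g'\ge g$ and a short map $\iota:G\to(\Sp^3,g')$ such that for all $x,y\in G$
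$$d_g(\iota x,fx)\le\delta,\qquad d_{g'}(\iota x,\iota y)\ge d_G(x,y)-\delta.$$
\end{lemma}

\begin{proof}
Subdivide $G$ finely into a simple graph. Move the images of the vertices slightly so that any four of them are linearly independent in $\R^4$, and join adjacent ones by short arcs of great circles. This gives an embedding $\iota$, $\delta$-close to $f$, whose speed on the edges satisfies $0<|\dot\iota|_g\le\lambda$ for some $\lambda<1$.

Choose $0<\eta<1-\lambda$ with $\eta\,\mathrm{diam}\,G<\delta$. Define a function $F$ on $\Sp^3$ to be $(1-\eta)/|\dot\iota|_g$ on the open edges of $\iota(G)$, $(1-\eta)/\lambda$ at its vertices, and $+\infty$ elsewhere. It is lower semicontinuous and $\inf F>1$. Hence there are smooth functions $1\le F_i\nearrow F$. The map $\iota$ is short for each metric $F_i^2g$.

We claim that $g'=F_i^2g$ has the required property for large $i$. Otherwise there are $x_i,y_i\in G$ and curves from $\iota x_i$ to $\iota y_i$ whose $F_i^2g$-length is less than $d_G(x_i,y_i)-\delta$. After reparametrization, a subsequence converges uniformly to a curve $c$ from $\iota x$ to $\iota y$. Lower semicontinuity of length and monotone convergence give
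$$\int F(c)\,|\dot c|_g\le d_G(x,y)-\delta.$$
Since the integral is finite, $c$ runs in $\iota(G)$. But then the integral is at least $(1-\eta)d_G(x,y)$, a contradiction.
\end{proof}

\begin{lemma}\label{collar}
Let $G\subset G'$ be finite connected metric graphs, each with its own length metric, and let $r:G'\to G$ be a $1$-Lipschitz retraction. Let $B(R)$ carry an admissible metric, let $\iota:G\to(\partial B(R),g_R)$ be short, and let $b,\delta,L>0$. Then there are an admissible extension of the metric to $B(R+2)$ and a short map $\iota':G'\to(\partial B(R+2),g_{R+2})$ with the following properties.
\begin{itemize}
\item[(i)] $d(\iota u,\iota'u)\le b+\delta$ for all $u\in G$.
\item[(ii)] Each curve from $\iota'x$ to $\iota'y$ in $\{\rho\ge R+1\}$ has length at least $d_{G'}(x,y)-\delta$.
\item[(iii)] If $x\in G'$, $p\in B(R+1)$ and $d(\iota'x,p)\le L$, then for some $u\in G$
$$d(\iota'x,p)\ge d_{G'}(x,u)+d(\iota u,\Pi_Rp)+\frac{b^2}{2L}-\delta.$$
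\item[(iv)] Each curve of length at most $L$ from $\partial B(R+1)$ to $\partial B(R+2)$ passes within distance $b+\delta$ of $\iota'(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g=g_R$ and $\delta'=\delta/4$. Apply Lemma \ref{realize} to $\iota\circ r$ with tolerance $\delta'$, obtaining $g'$ and $\iota':G'\to\Sp^3$. We identify $\Sp^3$ with $\partial B(R+2)$. Let $U\subset\Sp^3$ be the open $\delta'$-neighbourhood of $\iota'(G)$ with respect to $g'$. Fix $0<\theta<\min\{1,\delta'\}$ such that $\iota'$ is still short for $(1+\theta)g'$.

Extend the given metric to a thin collar and stretch the radial coordinate. This gives an admissible metric $A_0^2d\rho^2+g^0_\rho$ on $B(R+2)$ with $g^0_\rho\le(1+\theta)g$ and $\int_R^{R+2}\max_\omega A_0\,d\rho\le\theta$. Choose smooth functions as follows:
\begin{itemize}
\item $\chi(\rho)$ is nondecreasing, with $\chi=0$ for $\rho\le R$ and $\chi=1$ for $\rho\ge R+1$;
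\item $\alpha(\rho)\ge0$ is supported in $(R+1,R+2)$ and has integral $1$;
\item $\nu(\omega)\ge b$ equals $b$ on $\iota'(G)$ and exceeds $L$ outside of $U$.
\end{itemize}
The desired extension is
$$(A_0^2+\alpha^2\nu^2)\,d\rho^2+g^0_\rho+\chi\,(g'-g).$$
It is admissible, and for $\rho\ge R+1$ its spherical part lies between $g'$ and $(1+\theta)g'$. So $\iota'$ is short and (ii) holds. Radial segments over $\iota'(G)$ from $\rho=R$ to $\rho=R+2$ have length at most $b+\theta$, which gives (i).

Consider a curve of length at most $L$ which crosses the shell $\{R+1\le\rho\le R+2\}$ and stays in it. Its radial length is at least the minimum of $\nu$ along the curve. Hence the radial length is at least $b$, and the curve contains a point whose angular coordinate $\omega$ lies in $U$. Choose $u\in G$ with $d_{g'}(\omega,\iota'u)<\delta'$. Moving first spherically and then radially from that point to $\iota'u$ proves (iv).

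For (iii), apply this to the initial arc of a shortest curve from $\iota'x$ to $p$, stopped at its first visit to $\partial B(R+1)$. Let $\ell_1\le L$ be the length of this arc and $\ell'$ the $g'$-length of its projection to $\Sp^3$. Then $\ell_1^2\ge b^2+\ell'^2$, so $\ell_1\ge\ell'+b^2/(2L)$.

Split the projection at $\omega$. The first piece has $g'$-length at least $d_{G'}(x,u)-2\delta'$. The second piece, placed in $\partial B(R)$ and followed by the $\Pi_R$-image of the rest of the curve, joins $(R,\omega)$ to $\Pi_Rp$. This replacement does not increase length, and $(R,\omega)$ is within $2\delta'$ of $\iota u$. Adding up these estimates gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
{\bf (i)} Put $R_k=2k+1$, $B_k=B(R_k)$ and $L=D+1$. Let $G_0$ be a point of $G_1$ and let $\iota_0$ map it to $\partial B_0$. Apply Lemma \ref{collar} successively to $G_k\subset G_{k+1}$ with
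$$b_k^2=3L\,4^{-k},\qquad\delta_k=4^{-k-1}.$$
We obtain an admissible metric on $\R^4$ and short maps $\iota_k:G_k\to\partial B_k$. For $p\in B_k$ put
$$\Delta_k(p)=\min_{x,y\in G_k}\big[d(\iota_kx,p)+d(p,\iota_ky)-d_k(x,y)\big].$$
Using property (iii) twice, together with $d_{k+1}\le d_k+4^{-k}$ on $G_k$, we get
\begin{equation}\label{excess}
\Delta_{k+1}(p)\ge\min\Big\{1,\ \Delta_k(\Pi_{R_k}p)+\tfrac32\,4^{-k}\Big\}\qquad\big(p\in B(R_k+1)\big).
\end{equation}
The term $1$ covers the case that one of the two distances to $p$ exceeds $L$.

We claim that
\begin{equation}\label{almost}
d_k(x,y)-4^{-k}\le d(\iota_kx,\iota_ky)\le d_k(x,y)\qquad(x,y\in G_k).
\end{equation}
The upper bound holds because $\iota_k$ is short. The lower bound is trivial for $k=0$. If it holds for $k$, then $\Delta_k\ge-4^{-k}$, and \eqref{excess} gives $\Delta_{k+1}>0$ on $B(R_k+1)$. So curves from $\iota_{k+1}x$ to $\iota_{k+1}y$ which meet $B(R_k+1)$ are longer than $d_{k+1}(x,y)$. The other curves are covered by property (ii). This proves \eqref{almost}. Iterating \eqref{excess} now yields
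\begin{equation}\label{margin}
\Delta_l(p)\ge\tfrac12\,4^{-k}\qquad(p\in B_k,\ l>k).
\end{equation}

{\bf (ii)} Let $X$ be the completion of $(\R^4,d)$. For $x\in G_k$, property (i) shows that $\iota_lx$ converges in $X$ as $l\to\infty$, and that the limit is within $\sum_{l\ge k}(b_l+\delta_l)$ of $\iota_kx$. By \eqref{almost}, the limit map extends to an isometric embedding of $Y$. We identify $Y$ with its closed image. By \eqref{margin},
\begin{equation}\label{strict}
d(x,p)+d(p,y)\ge d(x,y)+\tfrac12\,4^{-k}\qquad(x,y\in Y,\ p\in B_k).
\end{equation}
In particular, $Y$ is disjoint from $\R^4$.

Each point of $X\setminus\R^4$ is the limit of a curve in $\R^4$ of length at most $1$ which leaves every $B_k$. By property (iv), this curve comes arbitrarily close to $Y$ as it approaches its limit. Hence $X=\R^4\cup Y$. Now \eqref{strict} shows that geodesics with endpoints in $Y$ stay in $Y$.

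{\bf (iii)} Assume that $Y$ is geodesic. Any two points of $\R^4$ are joined by a geodesic in some compact ball $B_k$. Given $p\in\R^4$ and $x\in Y$, take geodesics from $p$ to points of $\R^4$ which converge to $x$, and stop them when they first reach $\partial B_k$. Compactness and a diagonal argument in $k$ produce a geodesic from $p$ which leaves every $B_k$. It ends in a point $x'\in Y$ with $d(p,x')+d(x',x)=d(p,x)$. Appending a geodesic of $Y$ from $x'$ to $x$ shows that $X$ is geodesic.

{\bf (iv)} It remains to choose the measure. On vectors tangent to the spheres,
$$\Hess\rho=\frac{\partial_\rho g_\rho}{2A^2}>0.$$
Thus each $B_k$ has strictly convex boundary, and the smooth function $\psi=\rho^2$ has positive definite Hessian on $\ker d\psi$ at every point of $\R^4$. The level sets of $\psi$ are compact. So there is a continuous function $\Theta\ge0$ such that the tensor $\beta=\Hess\psi+\Theta(\psi)\,d\psi\otimes d\psi$ is positive definite.

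If $F'>0$ and $F''\ge\Theta F'$, then $\Hess F(\psi)\ge F'(\psi)\beta$. We choose a smooth such $F$ growing so fast that $\varphi=F(\psi)$ satisfies
$$\mathrm{Ric}+\Hess\varphi\ge K,\qquad\int_{\R^4}\big(1+d^2(0,.)\big)e^{-\varphi}\,d\mathrm{vol}<\infty.$$
Let $m$ be the normalization of $e^{-\varphi}\mathrm{vol}$. It has full support in $X$. Let $m_k$ be its normalized restriction to $B_k$.

A compact connected weighted Riemannian manifold with convex boundary and $\mathrm{Ric}+\Hess\varphi\ge K$ is an RCD$(K,\infty)$-space \cite[Section 2]{Han}. This applies to $(B_k,d,m_k)$. The $B_k$ are isometrically contained in $X$, and $W_2(m_k,m)\to0$. Hence these spaces converge to $(X,d,m)$ in Sturm's transportation distance $\mathbb D$. The RCD$(K,\infty)$-condition is stable under this convergence \cite[Section 6]{AGS3}.
\end{proof}

\end{document}
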